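\documentclass[11pt,a4paper]{article}
\usepackage{times,amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\A}{\mathbb{A}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\KP}{\mathrm{KP}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\hf}{\hat{f}}
\newcommand{\pf}{\noindent{\it Proof:} }
\newcommand{\qed}{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{\bf The Weakest Restriction of Nonassociativity \\ behind the KP Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dimakis and M\"uller-Hoissen showed that a hierarchy of ordinary differential equations,
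starting with $f_{t_1}=f^2$, is compatible and implies the Kadomtsev-Petviashvili (KP)
hierarchy in any algebra with $(a,bc,d)=0$. They left open how far this condition can be
weakened. We prove that the KP hierarchy follows in every algebra, and that the flows
commute if and only if a single generating associator vanishes. The commutativity
conditions for the individual pairs of flows are independent, so the resulting class of
algebras has no finite basis of identities. We determine a normal form and the Hilbert
series of the universal one-generated algebra carrying the hierarchy, and show that it is
optimal among nondegenerate realizations of the KP identities. In finite dimensions the
hierarchy is solved in elementary functions. The KdV hierarchy in an arbitrary Jordan
algebra is a reduction.
\end{abstract}

\small
\tableofcontents
\normalsize

\section{Introduction}
Let $\A$ be an algebra over a field $\K$ of characteristic zero, with associator
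$(a,b,c)=(ab)c-a(bc)$. Given $f\in\A$, Dimakis and M\"uller-Hoissen \cite{DMH06} defined
products
\begin{equation}\label{circ}
 a\circ_1 b=ab\,,\qquad a\circ_{n+1}b=a\,(f\circ_n b)-(af)\circ_n b
\end{equation}
and studied the ordinary differential equations
\begin{equation}\label{hier}
 \pa_{t_n}f=f\circ_n f\qquad n=1,2,\ldots\;.
\end{equation}
The first two are $f_{t_1}=f^2$ and $f_{t_2}=ff^2-f^2f$. They commute precisely if
$(f,f^2,f)$ vanishes identically. To obtain the higher flows, the much stronger condition
\begin{equation}\label{wna}
 (a,bc,d)=0\qquad\forall a,b,c,d\in\A
\end{equation}
was imposed in \cite{DMH06}, and such algebras were called \emph{weakly nonassociative}
(WNA). The main result of that work says that, in a WNA algebra, the flows (\ref{hier})
commute and $-f$ solves the potential KP hierarchy. Its first member is
\begin{equation}\label{kp1}
 \big(4f_{t_3}-f_{t_1t_1t_1}+6\,(f_{t_1})^2\big)_{t_1}-3f_{t_2t_2}+6\,[f_{t_2},f_{t_1}]=0\;.
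\end{equation}
The authors set aside the problem of the weakest admissible restriction of
nonassociativity. They also asked whether algebras that are not WNA carry such hierarchies.
\vskip.2cm

All equations of the potential KP hierarchy can be written in quadratic form, so they make
sense in any algebra. We show that they follow from (\ref{hier}) without any condition on
$\A$. A restriction is needed only for the existence of common solutions. Let
\begin{equation}\label{T}
 T_\la(a):=(1-\la L_a)^{-1}a=a+\la\,a^2+\la^2\,a\,a^2+\cdots\,,
\end{equation}
where $L_a$ is left multiplication by $a$. We prove that the flows commute \emph{if and
only if}
\begin{equation}\label{crit}
 \big(\,a\,,\;T_\la(a)-T_\mu(a)\,,\;T_\mu(T_\la(a))\,\big)=0\qquad\forall a\in\A\;.
\end{equation}
The middle entry has coefficients in $\A^2$, so (\ref{wna}) is a special case. The first
two identities contained in (\ref{crit}) are
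\[
 (a,a^2,a)=0\,,\qquad (a,a\,a^2,a)+(a,a^2,a^2)=0\;.
\]
No finite set of identities can replace (\ref{crit}). In fact, every prescribed pattern of
commuting and noncommuting pairs of flows occurs in some algebra.
\vskip.2cm

One might hope to weaken the restriction further by changing the higher flows. We prove
that this is impossible if the KP identities are to hold and the first derivation is
injective. There is a largest one-generated algebra $\U$ with these properties, and its
derivations are those given by (\ref{hier}). Its homogeneous components have dimensions
\[
 1,\;1,\;2,\;4,\;10,\;27,\;82,\;259,\;\ldots\,,
\]
with exponential growth rate above $3.84$. The rate is $2$ for the free WNA algebra
\cite{DMH06} and $4$ for the free nonassociative algebra.
\vskip.2cm

The WNA framework has been related to matrix Riccati equations and the discrete KP
hierarchy in \cite{DMH07}, and to quasi-symmetric functions in \cite{DMH10}. Blower and
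Malham \cite{BM25} use a nonassociative descent algebra for the direct linearization of the
noncommutative KP hierarchy. In all these works the KP variable lies in an associative
subalgebra. This is no longer so here. Other classes of integrable equations
$f_t=f^2$ were obtained by a factorization method in \cite{GS00}. From
\cite{DMH06,DMH07,DMH10} we take the idea of expressing (\ref{hier}) through (\ref{T}), and
the antisymmetrization that leads from there to KP. The first step relied on (\ref{wna}) in
those works, and it is this dependence that we remove.
\vskip.2cm

Section~\ref{sec:free} relates (\ref{hier}) to the maps $T_\la$ in an arbitrary algebra.
Section~\ref{sec:kp} derives the KP identities and the criterion (\ref{crit}), and
section~\ref{sec:indep} proves the independence of the commutativity conditions.
Section~\ref{sec:univ} treats the algebra $\U$. In section~\ref{sec:sol} we integrate the
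hierarchy in finite dimensions. Section~\ref{sec:jordan} deals with the Jordan KdV
hierarchy, and section~\ref{sec:concl} lists what remains open.

\section{Derivations of the free algebra}\label{sec:free}
Algebras need not have an identity element. Let $\M$ be the free nonassociative algebra
generated by $f$, graded by the degree in $f$. For $P\in\M$ and elements $a,b$ of any
algebra, $P(a)$ denotes the value of $P$ at $a$, and $P'(a)b$ the coefficient of
$\varepsilon$ in $P(a+\varepsilon b)$. We set
\[
 p_n:=f\circ_n f\in\M\,,
\]
which is homogeneous of degree $n+1$. Let $\delta_n$ be the derivation of $\M$ with
$\delta_nf=p_n$. Then $(\delta_nP)(a)=P'(a)\,p_n(a)$. These derivations do not commute, and
we write
\begin{equation}\label{cmn}
 c_{mn}:=[\delta_m,\delta_n]f=p_n'(f)\,p_m-p_m'(f)\,p_n\;.
\end{equation}
For example, $c_{12}=-2\,(f,f^2,f)$.

For $a,b\in\A[[\la]]$, and with $R_b$ denoting right multiplication by $b$, we have
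\begin{equation}\label{step}
 b=T_\la(a)\quad\Longleftrightarrow\quad b-a=\la\,ab
 \quad\Longleftrightarrow\quad a=(1+\la R_b)^{-1}b\;.
\end{equation}
If $\A$ is commutative, $T_\la$ is Kahan's discretization of $f_t=f^2$ (see \cite{CMOQ13}).

\begin{lemma}\label{lem:p}
Let $\A$ be any algebra and let $a,b\in\A[[\la]]$ satisfy (\ref{step}). Then
\begin{equation}\label{pgen}
 \sum_{n\geq1}\la^{n-1}p_n(b)=(1-\la L_a)^{-1}(ab)\;.
\end{equation}
If $a$ does not depend on $\la$, both sides are equal to $db/d\la$.
\end{lemma}
\pf Form the products (\ref{circ}) with $b$ in place of $f$, and let
$x\circ y:=\sum_{n\geq1}\la^{n-1}x\circ_ny$. The recursion then reads
\[
 (x+\la\,xb)\circ y=x\,(y+\la\,b\circ y)\;.
\]
Choosing $x=a$ and $y=b$ gives $b\circ b=ab+\la\,a\,(b\circ b)$, which is (\ref{pgen}). If
$a$ is constant, differentiation of $b=a+\la\,ab$ yields $(1-\la L_a)\,db/d\la=ab$.
\qed

We define a homomorphism $H(\la)=\sum_{n\geq0}\la^nH_n:\M\to\M[[\la]]$ by
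$H(\la)P:=P(T_\la(f))$. In particular, $H_0=\mathrm{id}$ and $H_nf=L_f^nf$.

\begin{proposition}\label{prop:newton}
On $\M$ we have
\begin{equation}\label{newton}
 n\,H_n=\sum_{k=1}^nH_{n-k}\,\delta_k\qquad n=1,2,\ldots\;.
\end{equation}
Hence the $H_n$ and the $\delta_n$ generate the same unital algebra of operators.
\end{proposition}
\pf Let $b=T_\la(f)$. By lemma~\ref{lem:p},
\[
 \frac{d}{d\la}H(\la)P=\sum_{k\geq1}\la^{k-1}P'(b)\,p_k(b)
 =\sum_{k\geq1}\la^{k-1}H(\la)\,\delta_kP\;.
\]
This is (\ref{newton}), which can be solved recursively for either family.
\qed

Equations (\ref{newton}) are the Newton relations between complete functions and power sums
of the first kind in the theory of noncommutative symmetric functions \cite{GKLLRT95}.

For \emph{commuting} derivations $d_1,d_2,\ldots$ of an algebra $\A$, we set
\[
 \chi(\la)=\sum_{n\geq0}\la^n\chi_n:=\exp\Big(\sum_{k\geq1}\frac{\la^k}{k}\,d_k\Big)\;.
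\]
This is an automorphism of $\A[[\la]]$, and $n\chi_n=\sum_{k=1}^n\chi_{n-k}\,d_k$. For
$a\in\A$ let
\begin{equation}\label{eps}
 \epsilon_n(a):=\chi_{n+1}a-a\,(\chi_na)\qquad n=0,1,\ldots\;.
\end{equation}
The vanishing of all $\epsilon_n(a)$ means that $\chi(\la)a=T_\la(a)$.

\begin{lemma}\label{lem:equiv}
We have $d_na=p_n(a)$ for all $n\geq1$ if and only if $\epsilon_n(a)=0$ for all $n\geq0$.
\end{lemma}
\pf If $d_na=p_n(a)$, the evaluation $P\mapsto P(a)$ intertwines $\delta_n$ with $d_n$. By
(\ref{newton}) and induction, it intertwines $H_n$ with $\chi_n$. Hence
$\chi_na=L_a^na$.

Conversely, let $b:=\chi(\la)a=T_\la(a)$. Lemma~\ref{lem:p} gives
\[
 \chi(\la)\sum_{n\geq1}\la^{n-1}d_na=\frac{db}{d\la}=\sum_{n\geq1}\la^{n-1}p_n(b)
 =\chi(\la)\sum_{n\geq1}\la^{n-1}p_n(a)\,,
\]
and $\chi(\la)$ is invertible.
\qed

\section{KP identities and commutativity of the flows}\label{sec:kp}
For commuting derivations $d_n$ and $m,n\geq1$, we introduce
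\begin{equation}\label{KP}
 \KP_{mn}(a):=\chi_m\chi_{n+1}a-\chi_n\chi_{m+1}a
 -\sum_{k=1}^m(\chi_ka)(\chi_{m-k}\chi_na)+\sum_{k=1}^n(\chi_ka)(\chi_{n-k}\chi_ma)\;.
\end{equation}
With $d_n=\pa_{t_n}$, the equations $\KP_{mn}(a)=0$ form the potential KP hierarchy for $-a$
\cite{DNS89,DMH10}, and $12\,\KP_{12}(f)$ is the left hand side of (\ref{kp1}). We use them
as the definition of the KP hierarchy in an arbitrary algebra.

A \emph{solution} of (\ref{hier}) will be a formal power series $F\in\A[[\bt]]$,
$\bt=(t_1,t_2,\ldots)$, with $\pa_{t_n}F=p_n(F)$ for all $n$. It is determined by $F(0)$.
As usual, $[\la]=(\la,\la^2/2,\la^3/3,\ldots)$.

\begin{theorem}\label{thm:kp}
Let $\A$ be any algebra with commuting derivations $d_n$, and let $d_na=p_n(a)$ for all
$n$. Then $\KP_{mn}(a)=0$ for all $m,n$. In particular, every solution $F$ of (\ref{hier}),
in any algebra, satisfies the KP hierarchy and
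\begin{equation}\label{miwa}
 F(\bt+[\la])=T_\la(F(\bt))\;.
\end{equation}
\end{theorem}
\pf As in \cite{DMH06,DMH10}, the rule $\chi_m(xy)=\sum_{k=0}^m(\chi_kx)(\chi_{m-k}y)$ shows
that
\begin{equation}\label{KPeps}
 \KP_{mn}(a)=\chi_m\,\epsilon_n(a)-\chi_n\,\epsilon_m(a)\,,
\end{equation}
since the two terms with $k=0$ cancel. Now apply lemma~\ref{lem:equiv}. For the second
statement take the algebra $\A[[\bt]]$ with $d_n=\pa_{t_n}$.
\qed

It remains to decide when solutions exist.

\begin{lemma}\label{lem:curv}
In any algebra, let $a_1=T_\la(a)$, $a_2=T_\mu(a)$, $a_{12}=T_\mu(a_1)$ and
$a_{21}=T_\la(a_2)$. Then
\begin{equation}\label{curv}
 (1-\mu L_a)(1-\la L_{a_2})\,(a_{12}-a_{21})=\la\mu\,(a,\,a_1-a_2,\,a_{12})\;.
\end{equation}
\end{lemma}
\pf Let $X=(1-\la L_a)(1-\mu L_{a_1})$ and $Y=(1-\mu L_a)(1-\la L_{a_2})$. By (\ref{T}) we
have $Xa_{12}=a=Ya_{21}$, so the left hand side of (\ref{curv}) equals $(Y-X)a_{12}$. Since
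$\mu(a_1-a)-\la(a_2-a)=\la\mu\,a\,(a_1-a_2)$, we find
\[
 Y-X=L_{\mu(a_1-a)-\la(a_2-a)}-\la\mu\,L_aL_{a_1-a_2}
 =\la\mu\,\big(L_{a(a_1-a_2)}-L_aL_{a_1-a_2}\big)\;.
\]
\qed

\begin{theorem}\label{thm:crit}
For an algebra $\A$ the following conditions are equivalent.\\
(1) Every $a\in\A$ is the initial value of a solution of (\ref{hier}).\\
(2) The flows commute, i.e.\ $c_{mn}(a)=0$ for all $m,n$ and all $a\in\A$.\\
(3) $T_\la(T_\mu(a))=T_\mu(T_\la(a))$ for all $a\in\A$.\\
(4) The identity (\ref{crit}) holds.
\end{theorem}
\pf Conditions (3) and (4) are equivalent by lemma~\ref{lem:curv}.

Let $J\subset\M$ be the ideal of all $P$ that vanish identically on $\A$. If $P\in J$, then
$P(a+\varepsilon b)=0$ for all $\varepsilon\in\K$, and thus $P'(a)b=0$. So $J$ is invariant
under the $\delta_n$, and hence under the $H_n$. Condition (2) says that the $\delta_n$
commute on $\M/J$. By proposition~\ref{prop:newton} this holds if and only if the $H_n$
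commute on $\M/J$. The homomorphisms $H(\la)H(\mu)$ and $H(\mu)H(\la)$ agree there if and
only if they agree on $f$. Since $H(\la)H(\mu)f=T_\mu(T_\la(f))$, this is condition (3).

For a solution $F$ we have $\pa_{t_n}P(F)=(\delta_nP)(F)$, hence $c_{mn}(F)=0$. Thus (1)
implies (2). If (2) holds, then $S:=\exp(\sum_nt_n\delta_n)$ is a homomorphism
$\M/J\to(\M/J)[[\bt]]$, and $\pa_{t_n}Sf=S\,p_n=p_n(Sf)$, as in \cite{DMH06}. Evaluating
$Sf$ at $a$ gives a solution with initial value $a$.
\qed

We call an algebra \emph{$\delta$-commutative} if it satisfies these conditions. WNA
algebras are $\delta$-commutative by (4), so theorems~\ref{thm:kp} and \ref{thm:crit}
contain the main result of \cite{DMH06} over $\K$. Since (\ref{crit}) involves a single
variable, it suffices that every one-generated subalgebra is WNA. The next section shows
that even this is not necessary.

\section{Independence of the commutativity conditions}\label{sec:indep}
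Let $(\beta_{ij})_{i,j\geq0}$ be any antisymmetric matrix over $\K$. We define an algebra
$\A_\beta$ with basis $\nu,w,v_1,v_2,\ldots$ by
\begin{equation}\label{Abeta}
 \nu^2=v_1\,,\qquad \nu v_i=v_{i+1}-\beta_{0i}\,w\,,\qquad v_i\nu=-v_{i+1}\,,\qquad
 v_iv_j=\beta_{ij}\,w
\end{equation}
for $i,j\geq1$, and $w\A_\beta=\A_\beta w=0$.

\begin{lemma}\label{lem:Abeta}
If $b\in\A_\beta$ has $\nu$-coefficient $\alpha$, then
\[
 c_{mn}(b)=mn\,\alpha^{m+n+1}\,(\beta_{m-1,n}+\beta_{m,n-1})\,w\qquad 1\leq m<n\;.
\]
\end{lemma}
\pf Both sides are homogeneous polynomial functions of $b$ of degree $m+n+1$, so we may
assume $\alpha=1$. Let $b\equiv\nu+v$ modulo $w$, with $v=\sum_{i\geq1}b_iv_i$. Define linear
maps and a bilinear form by $Xv_i=v_{i+1}$, $\beta_0(v_i)=\beta_{0i}$ and
$\beta(v_i,v_j)=\beta_{ij}$. Let
\[
 \omega:=\sum_{i\geq1}\la^iv_i=\la\,(1-\la X)^{-1}v_1\;.
\]
For any $a\equiv\nu+v-\omega$ modulo $w$, the rules (\ref{Abeta}) give
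\[
 ab=\la^{-1}\omega+\big(\beta(v,\omega)-\beta_0(v)\big)\,w\;.
\]
So (\ref{step}) holds with a suitable $w$-coefficient of $a$. The derivative
$\dot\omega=d\omega/d\la$ satisfies $(1-\la X)\dot\omega=\la^{-1}\omega$. Hence (\ref{pgen})
becomes
\[
 \sum_{n\geq1}\la^{n-1}p_n(b)=\dot\omega+\big(\beta(v,\omega)-\beta_0(v)
 +\la\,\beta(v-\omega,\dot\omega)-\la\,\beta_0(\dot\omega)\big)\,w\;.
\]
Comparing coefficients, we obtain
\[
 p_n(b)=n\,v_n+\Big(n\sum_{i\geq1}b_i\,\beta_{i,n-1}+k_n\Big)\,w\,,
\]
with constants $k_n$ that do not depend on $b$. It follows that
$p_n'(b)\,p_m(b)=mn\,\beta_{m,n-1}\,w$, and (\ref{cmn}) gives the assertion.
\qed

\begin{theorem}\label{thm:indep}
Let $\Sigma$ be any set of pairs $(m,n)$ with $1\leq m<n$. There is an algebra in which the
$m$th and the $n$th flow commute if and only if $(m,n)\notin\Sigma$. For
$\Sigma=\{(m,n)\}$ it can be chosen of dimension $m+n+1$.

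Thus the identities $c_{mn}=0$, $m<n$, form an irredundant basis of identities of the class
of $\delta$-commutative algebras. This class cannot be defined by identities of bounded
degree, in any number of variables.
\end{theorem}
\pf Let $\kappa_{mn}=1$ for $(m,n)\in\Sigma$, and $\kappa_{mn}=0$ for all other pairs of
integers. For $0\leq i<j$ set
\[
 \beta_{ij}:=\sum_{k\geq0}(-1)^k\,\kappa_{i+1+k,\,j-k}\;.
\]
The sum is finite, and $\beta_{m-1,n}+\beta_{m,n-1}=\kappa_{mn}$ for $1\leq m<n$. By
lemma~\ref{lem:Abeta}, $\A_\beta$ has the required property. If $\Sigma=\{(m,n)\}$, then
$\beta_{ij}=0$ unless $i+j=m+n-1$. The $v_i$ with $i\geq m+n$ then span an ideal, and we
pass to the quotient.

Finally, an identity of the class of degree at most $N$, where $N\geq2$, is a consequence
of the $c_{mn}$ with $m+n+1\leq N$. It therefore holds in the algebra belonging to
$\Sigma=\{(1,N)\}$, which is not $\delta$-commutative.
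\qed

\noindent
{\bf Example.} Let $\beta_{12}=1$ and $\beta_{03}=-1$ be the only nonzero entries above the
diagonal, and factor out the $v_i$ with $i\geq4$. The resulting five-dimensional algebra is
generated by $\nu$. It is $\delta$-commutative by lemma~\ref{lem:Abeta}. It is not WNA, since
$(\nu,\nu\,\nu^2,\nu)=w$.
\qed

\section{The universal algebra}\label{sec:univ}
Let $I$ be the smallest ideal of $\M$ that contains all $c_{mn}$ and is invariant under all
$\delta_n$, and let
\[
 \U:=\M/I\;.
\]
This is a graded algebra on which the $\delta_n$ commute. It is thus a module over the
polynomial ring $\Lambda:=\K[\delta_1,\delta_2,\ldots]=\K[\chi_1,\chi_2,\ldots]$, where
$\delta_n$ has weight $n$. The last paragraph of the proof of theorem~\ref{thm:crit} also
shows that a single element $a$ of an arbitrary algebra is the initial value of a solution
if and only if $P(a)=0$ for all $P\in I$.

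\subsection{A normal form}
Let $\M(V)$ be the free nonassociative algebra over a vector space $V$, with product
$\otimes$. The following lemma is an elementary case of the normal form theorems of Zhukov
\cite{Zhu50} and Evans \cite{Eva51}.

\begin{lemma}\label{lem:nf}
Let $V\otimes V=W\oplus C$, and let $\theta:W\to V$ be linear. Define subspaces of $\M(V)$ by
\[
 N_1=V\,,\qquad N_2=C\,,\qquad N_k=\bigoplus_{i+j=k}N_i\otimes N_j\quad(k\geq3)\;.
\]
Then $N=\bigoplus_kN_k$ is mapped bijectively onto the quotient $Q$ of $\M(V)$ by the ideal
generated by the elements $\theta(w)-w$, $w\in W$.
\end{lemma}
\pf Define the product of $x\in N_i$ and $y\in N_j$ as $x\otimes y$ if $i+j\geq3$. If
$i=j=1$ and $x\otimes y=w+c$ with $w\in W$, $c\in C$, define it as $\theta(w)+c$. Then $N$
is an algebra generated by $V$, and the natural map $N\to Q$ is a homomorphism. The defining
relations of $Q$ hold in $N$, which gives a homomorphism $Q\to N$. Both maps fix $V$, so they
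are mutually inverse.
\qed

From now on $V=\Lambda\hf$ is a free $\Lambda$-module with a generator $\hf$ of degree one.
The $\delta_n$ extend to commuting derivations of $\M(V)$. We identify $V\otimes V$ with
$\K[\bx,\by]$ via $s\hf\otimes s'\hf\mapsto s(\bx)\,s'(\by)$, where $s(\bx)$ results from
$s\in\Lambda$ by $\delta_k\mapsto x_k$. Then $s$ acts on $V\otimes V$ as multiplication by
$s(\bx+\by)$. The $x_k+y_k$ and the $y_k$ are independent variables. Hence $V\otimes V$ is a
free $\Lambda$-module with basis
\[
 \chi_{n_1}(\by)\cdots\chi_{n_r}(\by)\qquad r\geq0\,,\quad n_1\geq\cdots\geq n_r\geq1\;.
\]
Let $W$ be the submodule generated by the basis elements with $r\leq1$, and $C$ the one
generated by those with $r\geq2$. We set
\[
 \theta\Big(\sum_{n\geq0}s_n(\bx+\by)\,\chi_n(\by)\Big):=\sum_{n\geq0}s_n\,\chi_{n+1}\hf\;.
\]
The elements $\theta(w)-w$ are then exactly the sums $\sum_ns_n\,\epsilon_n(\hf)$, with
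$\epsilon_n$ as in (\ref{eps}).

\begin{theorem}\label{thm:nf}
The homomorphism $\M(V)\to\U$, $s\hf\mapsto sf$, restricts to an isomorphism $N\to\U$ of
graded $\Lambda$-modules. Every nonzero element of $\Lambda$ acts injectively on $\U$. The
Hilbert series $U(q)=\sum_n\dim(\U_n)\,q^n$ satisfies
\begin{equation}\label{hilb}
 U-U^2=\frac{q\,(1-2q)}{1-q}\,\prod_{n\geq1}\frac{1}{1-q^n}\;.
\end{equation}
\end{theorem}
\pf By lemma~\ref{lem:equiv} we have $\epsilon_n(f)=0$ in $\U$. So the homomorphism factors
through the algebra $Q$ of lemma~\ref{lem:nf}. The ideal defining $Q$ is $\Lambda$-invariant,
and $\epsilon_n(\hf)=0$ in $Q$. The other half of lemma~\ref{lem:equiv} gives
$\delta_n\hf=p_n(\hf)$ in $Q$. The homomorphism $\M\to Q$, $f\mapsto\hf$, therefore commutes
with the $\delta_n$, and hence annihilates $I$. The two maps between $\U$ and $Q$ are mutually
inverse on generators. Thus $\U\cong Q\cong N$. Since $C$ is a submodule of $V\otimes V$, $N$
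is a submodule of $\M(V)$.

As a module, $\M(V)$ is a direct sum of tensor powers $V^{\otimes k}$. Each of them is a
polynomial ring on which $s$ acts as multiplication by $s(\bx_1+\cdots+\bx_k)$. This proves
the injectivity.

With $Z=\prod_n(1-q^n)^{-1}$, the Hilbert series of $V$ and $W$ are $qZ$ and $q^2Z/(1-q)$.
The definition of $N$ gives $U=qZ+U^2-q^2Z/(1-q)$, which is (\ref{hilb}).
\qed

The right hand side of (\ref{hilb}) begins with $q-q^4-2q^5-5q^6-8q^7-15q^8$, which yields
the dimensions listed in the introduction. At $q=0.26$ we have $q(1-2q)/(1-q)>0.1686$, and
Euler's pentagonal series gives $1/Z<1-q-q^2+q^5+q^7<0.6737$. So the right hand side exceeds
$1/4$ there. Since $U-U^2\leq1/4$ for real $U$, the series $U(0.26)$ diverges. Hence
\[
 \limsup_{n\to\infty}\;(\dim\U_n)^{1/n}\geq 1/0.26>3.84\;.
\]

\subsection{Optimality}
We now allow arbitrary higher derivations and require the KP identities instead.

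\begin{theorem}\label{thm:opt}
Let $\A$ be generated by $a$, and let $d_1,d_2,\ldots$ be commuting derivations of $\A$ such
that $d_1$ is injective and
\[
 d_1a=a^2\,,\qquad d_2a=a\,a^2-a^2a\,,\qquad \KP_{1n}(a)=0\quad(n\geq2)\;.
\]
Then $d_na=p_n(a)$ for all $n$, and $\A$ is a quotient of $\U$. The algebra $\U$ itself
satisfies all these assumptions.
\end{theorem}
\pf We have $\epsilon_0(a)=0$ and $\epsilon_1(a)=\frac12(d_1^2a+d_2a)-a\,a^2=0$. Then
(\ref{KPeps}) gives $d_1\epsilon_n(a)=0$, so that $\epsilon_n(a)=0$ for all $n$. By
lemma~\ref{lem:equiv}, $d_na=p_n(a)$. The evaluation $\M\to\A$ thus intertwines $\delta_n$
with $d_n$, and it annihilates $I$. The last statement follows from theorems~\ref{thm:kp} and
\ref{thm:nf}.
\qed

In particular, consider any class of algebras defined by identities. If its free
one-generated algebra carries derivations as in the theorem, then every algebra in the class
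satisfies (\ref{crit}).
\medskip

\noindent
{\bf Remark.} The injectivity assumption cannot be dropped. Take $\A_\beta$ with
$\beta_{03}=1$ as the only nonzero entry above the diagonal. Set $d_1\nu=v_1$, $d_2\nu=2v_2$,
let both maps vanish on $w$ and on the $v_i$, and put $d_n=0$ for $n\geq3$. These are
commuting derivations, and every term of $\KP_{mn}(\nu)$ vanishes. But $c_{13}(\nu)\neq0$.
\qed

The hierarchy on $\U$ cannot be enlarged either.

\begin{proposition}\label{prop:centr}
Every derivation of $\U$ that commutes with $\delta_1$ is a linear combination of the
$\delta_n$.
\end{proposition}
\pf The value $b$ of such a derivation at $f$ satisfies $\delta_1b=fb+bf$, and so do the
homogeneous components of $b$. Let therefore $b\neq0$ be a homogeneous solution of this
equation. We identify $\U$ with $N$. Let $b_k\in N_k$ be the nonzero component of $b$ with
largest $k$. If $k\geq2$, then $fb+bf$ has the nonzero component
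$\hf\otimes b_k+b_k\otimes\hf$ in $N_{k+1}$, whereas $\delta_1b$ has none. Hence $b=sf$ with
$s\in\Lambda$ of some weight $r$. We have $r\geq1$, because $\delta_1f\neq2f^2$.

Since $\delta_1b\in N_1$, the tensor $s\hf\otimes\hf+\hf\otimes s\hf$ lies in $W$, i.e.
\[
 s(\bx)+s(\by)=\sum_{n\geq0}s_n(\bx+\by)\,\chi_n(\by)\;.
\]
Setting $\bx=-\by$ shows that $s(\by)+s(-\by)$ is a multiple of $\chi_r(\by)$. For $j\geq1$
the polynomial $\chi_j(\by)$ contains $y_j/j$, so it is not even. It follows that $s$ is odd.
Now differentiate with respect to $x_k$ before setting $\bx=-\by$. The even polynomial
$(\pa s/\pa x_k)(-\by)$ is then a multiple of $\chi_{r-k}(\by)$, and thus vanishes for $k<r$.
So $s$ is a multiple of $\delta_r$.
\qed

\subsection{Identities among the derivatives}
Let $\Lambda_+$ be the ideal of polynomials without constant term and $V_+=\Lambda_+\hf$. Let
$\D\subset\U$ be the subalgebra generated by the derivatives
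$\delta_{n_1}\cdots\delta_{n_k}f$, $k\geq1$. We use the standard description of the relations
among the variables of a polynomial ring: if $\sum_{n\geq1}s_n\chi_n=0$, then $(s_n)$ is a
$\Lambda$-linear combination of the \emph{Koszul relations} $\chi_m\chi_n-\chi_n\chi_m=0$.

\begin{theorem}\label{thm:ids}
The kernel of $\M(V_+)\to\D$ is generated, as an ideal, by the elements $s\,\KP_{mn}(\hf)$,
$s\in\Lambda$. Consequently, if $\mathcal{A}$ is any algebra and $G\in\mathcal{A}[[\bt]]$
satisfies $\KP_{mn}(G)=0$ for all $m,n$, there is a unique homomorphism
$\rho:\D\to\mathcal{A}$ with
\[
 G-G(0)=\rho(Sf-f)\,,
\]
where $Sf=\exp(\sum_nt_n\delta_n)f$ is the solution of (\ref{hier}) in $\U$.
\end{theorem}
\pf Let $W_+=W\cap(V_+\otimes V_+)$, and note that $\theta(W_+)\subset V_+$. A complement of
$W_+$ in $V_+\otimes V_+$ meets $W$ only in zero, so it extends to a complement of $W$ in
$V\otimes V$. We apply lemma~\ref{lem:nf} to both complements. The space of normal forms for
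$(V_+,W_+)$ is contained in that for $(V,W)$. Hence the kernel of $\M(V_+)\to\D$ is generated
by the elements $\theta(w)-w$ with $w\in W_+$.

An element $\sum_ns_n(\bx+\by)\chi_n(\by)$ lies in $V_+\otimes V_+$ if and only if it vanishes
both at $\by=0$ and at $\bx=0$. This means $s_0=0$ and $\sum_{n\geq1}s_n\chi_n=0$. By the
Koszul relations, the corresponding elements $\sum_ns_n\epsilon_n(\hf)$ are the
$\Lambda$-linear combinations of $\chi_m\epsilon_n(\hf)-\chi_n\epsilon_m(\hf)=\KP_{mn}(\hf)$.

Finally, comparison of Taylor coefficients shows that $\rho$ must send $sf$, $s\in\Lambda_+$,
to the value of $s(\pa_{t_1},\pa_{t_2},\ldots)G$ at $\bt=0$. This assignment respects the
relations just found.
\qed

Thus the KP hierarchy accounts for all identities among the derivatives of $f$ in $\U$, and
every formal KP solution, with values in any algebra, comes from (\ref{hier}).
\medskip

\noindent
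{\bf Remark.} The KP variable $u=\delta_1f$ need not be power-associative, even in a
finite-dimensional $\delta$-commutative algebra. Let $J_0\subset\M$ be the ideal of
one-variable identities of the whole class. It is generated by the $c_{mn}$ and their
linearizations. Up to degree six, these all lie in $I$, except for
$c_{12}'(f)(\delta_1u)$ and the coefficient $-2\varrho$ of $\varepsilon^2$ in
$c_{12}(f+\varepsilon u)$, where
\[
 \varrho=(f,u^2,f)+(u,\delta_1u,f)+(f,\delta_1u,u)+(u,u,u)\;.
\]
Since $\delta_1^2c_{12}=c_{12}'(f)(\delta_1u)-4\varrho$, the ideal $J_0$ agrees with
$I+\K\varrho$ up to degree six. Now $u\otimes u=x_1y_1$ has the nonzero $C$-component
$-y_1^2$. So $\varrho$ has a nonzero component in $N_4$, while $(u,u,u)$ has a nonzero
component in $N_3$ and none in $N_4$. Hence $(u,u,u)\neq0$ in the quotient of $\M/J_0$ by all
elements of degree at least seven.
\qed

\section{Solutions in finite-dimensional algebras}\label{sec:sol}
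For the matrix WNA algebras considered in \cite{DMH07}, the hierarchy is a Riccati system
and can be linearized. In a general algebra we have no such matrix description. We use
instead the idea of writing the times as a sum of shifts $[\la_i]$, which goes back to Miwa
\cite{Miw82}. Let $\xi(\bt,z)=\sum_{n\geq1}t_nz^n$.

\begin{theorem}\label{thm:sol}
Let $\A$ be any finite-dimensional algebra and $F$ a solution of (\ref{hier}) with $F(0)=a$.
There is a monic polynomial $\pi(z)=\sum_{j=0}^D\pi_jz^j$ such that
\begin{equation}\label{rec}
 \sum_{j=0}^D\pi_j\,p_{n+j}(a)=0\qquad n=1,2,\ldots\;.
\end{equation}
For any such $\pi$, there is an $\A$-valued rational function $\Phi$, regular at the origin,
with
\[
 T_{\la_D}\cdots T_{\la_1}(a)=\Phi(\sigma_1,\ldots,\sigma_D)\qquad\mbox{where}\quad
 \prod_{i=1}^D(1-\la_iz)=1+\sum_{k=1}^D\sigma_kz^k\;.
\]
The solution is given by $F(\bt)=\Phi(\sigma_1(\bt),\ldots,\sigma_D(\bt))$, where
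\begin{equation}\label{rem}
 e^{-\xi(\bt,z)}\equiv1+\sum_{k=1}^D\sigma_k(\bt)\,z^k\pmod{z\,\pi(z)}\;.
\end{equation}
\end{theorem}
\pf By (\ref{step}), (\ref{pgen}) and Cramer's rule, $\sum_n\la^{n-1}p_n(a)$ is a rational
function of $\la$. Its coefficients therefore satisfy a recursion (\ref{rec}).

Let $g_n=\sum_j\pi_j\,\pa_{t_{n+j}}F$. Then $g_n(0)=0$ and $\pa_{t_m}g_n=p_m'(F)\,g_n$ for all
$m$. Inspection of the terms of lowest total degree in $\bt$ shows that $g_n=0$. Write
$z^n\equiv\sum_{k=1}^Db_{nk}z^k$ modulo $z\pi(z)$, for $n\geq1$. The difference of both sides
is a linear combination of the polynomials $z^l\pi(z)$, $l\geq1$, so that
\[
 \pa_{t_n}F=\sum_{k=1}^Db_{nk}\,\pa_{t_k}F\;.
\]
Comparing Taylor coefficients, we obtain $F(\bt)=F(\tau_1,\ldots,\tau_D,0,0,\ldots)$ with
$\tau_k=\sum_nb_{nk}t_n$.

We also have $\xi(\bt,z)\equiv\sum_k\tau_kz^k$. Hence $\sigma_k(\bt)$ is a power series in
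$\tau_1,\ldots,\tau_D$ with linear part $-\tau_k$ and no constant term. This change of
variables is formally invertible. So $F(\bt)=\Phi(\sigma_1(\bt),\ldots,\sigma_D(\bt))$ for
some formal power series $\Phi$.

Now substitute $\bt=[\la_1]+\cdots+[\la_D]$. Then $e^{-\xi(\bt,z)}=\prod_i(1-\la_iz)$ has
degree at most $D$ in $z$, so it is its own remainder in (\ref{rem}). On the other hand,
(\ref{miwa}) shows that $F(\bt)$ becomes $T_{\la_D}\cdots T_{\la_1}(a)$. This series is thus
symmetric in the $\la_i$. By Cramer's rule it is a quotient of polynomials whose denominator
does not vanish at the origin. After multiplying by the permuted copies of the denominator,
numerator and denominator are symmetric, hence polynomials in the $\sigma_k$. Therefore
$\Phi$ is rational and regular at the origin.
\qed

By Hermite interpolation, the $\sigma_k(\bt)$ are linear combinations of $e^{-\xi(\bt,z)}$ and
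finitely many of its $z$-derivatives, taken at the roots of $z\pi(z)$ in a splitting field.
So $F$ is rational in finitely many exponentials and linear forms in the times. In
particular, in a finite-dimensional $\delta$-commutative algebra over $\mathbb{C}$, every
solution of $f_t=f^2$ is a rational function of $t$ and of finitely many exponentials
$e^{\kappa t}$. For commutative algebras, this applies to every homogeneous quadratic vector
field whose Kahan maps commute for all step sizes.
\medskip

\noindent
{\bf Example.} Choose $l_1,l_2,r_1,r_2,\gamma\in\K$, and set
$l_0=\gamma l_1+(1-\gamma)l_2$ and $r_0=\gamma r_2+(1-\gamma)r_1$. Let $\A$ have the basis
$\nu,v_0,v_1,v_2$, with nonzero products
\[
 \nu v_i=l_iv_i\,,\quad v_i\nu=-r_iv_i\,,\quad v_1v_2=\gamma\,(l_2-r_1)\,v_0\,,\quad
 v_2v_1=(1-\gamma)(l_1-r_2)\,v_0\;.
\]
Let $m_i=(1-\la r_i)/(1-\la l_i)$. On elements $\nu+\sum_ia_iv_i$, the map $T_\la$ multiplies
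$a_1$ by $m_1$ and $a_2$ by $m_2$. It sends $a_0$ to
\[
 m_0\,a_0+\frac{\la\,\big(\gamma(l_2-r_1)\,m_2+(1-\gamma)(l_1-r_2)\,m_1\big)}{1-\la l_0}\;a_1a_2
 =m_0\,a_0+(m_1m_2-m_0)\,a_1a_2\;.
\]
After multiplication by $1-\la l_0$, this equality is affine in $\gamma$, and it is immediate
for $\gamma=0$ and $\gamma=1$. So the maps $T_\la$ are diagonal in the coordinates $a_1$,
$a_2$, $a_0-a_1a_2$. By homogeneity, they commute on all of $\A$. The corresponding solutions
are
\[
 F=\nu+E_1v_1+E_2v_2+(E_0+E_1E_2)\,v_0\,,\qquad E_i=C_i\,e^{\xi(\bt,l_i)-\xi(\bt,r_i)}\,,
\]
with constants $C_i$. For generic parameters $\A$ is not WNA, since $v_1\in\A^2$ and
\[
 (\nu,v_1,v_2)=\gamma(1-\gamma)(l_1-l_2)(l_2-r_1)\,v_0\;.
\]
\qed

\section{Relation with the Jordan KdV hierarchy}\label{sec:jordan}
Svinolupov \cite{Svi91} showed that the KdV equation has higher symmetries in any Jordan
algebra. We prove that this hierarchy is a reduction of (\ref{KP}). The argument is the
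superposition formula of Wahlquist and Estabrook \cite{WE73}, written with the Jordan
inverse. For Cayley-Dickson algebras, see also \cite{RSV16}.

Let $\J$ be the free unital Jordan algebra on generators $u,u_x,u_{xx},\ldots$, with the
derivation $\pa_x$. The equation
\begin{equation}\label{ricc}
 g=\la\,u+\frac{\la}{2}\,(g_x-g^2)
\end{equation}
has a unique solution $g(\la)=\sum_{n\geq1}\la^ng_n$. Its first coefficients are $g_1=u$,
$g_2=u_x/2$ and $g_3=u_{xx}/4-u^2/2$. Let $B(\la):\J\to\J[[\la]]$ be the unital homomorphism
that commutes with $\pa_x$ and sends $u$ to $u+g(\la)_x$.

\begin{proposition}\label{prop:jordan}
We have $B(\la)=\exp(\sum_n\la^nd_n/n)$ with commuting derivations $d_n$ of $\J$, where
\[
 d_1=\pa_x\,,\qquad d_2=0\,,\qquad d_3u=\tfrac14\,u_{xxx}-\tfrac32\,(u^2)_x\;.
\]
There is a homomorphism $\D\to\J$ that sends $\chi_nf$ to $g_n$ for $n\geq1$ and intertwines
$\delta_n$ with $d_n$.
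\end{proposition}
\pf Let $w_1=\la^{-1}+g(\la)$ and $w_2=\mu^{-1}+g(\mu)$. Then (\ref{ricc}) reads
$w_{1,x}+2u=w_1^2-\la^{-2}$, and correspondingly for $w_2$. With $y=w_1-w_2$, $z=w_1+w_2$ and
$\kappa=\la^{-2}-\mu^{-2}$, we obtain $y_x=yz-\kappa$. After inverting the scalar
$\la\mu(\la-\mu)$, the element $y$ is invertible, and
\[
 r:=\kappa\,y^{-1}=(\la^{-1}+\mu^{-1})\Big(1-\la\mu\,\frac{g(\la)-g(\mu)}{\la-\mu}\Big)^{-1}
 \;\in\;\la^{-1}+\mu^{-1}+\J[[\la,\mu]]\;.
\]
For an invertible element $y$ of a Jordan algebra, $U_y=2L_y^2-L_{y^2}$ is invertible, and
$U_y^{-1}L_y=L_{y^{-1}}$, $U_y^{-1}1=y^{-2}$ and $(y^{-1})_x=-U_y^{-1}y_x$ (see \cite{Jac68}).
Hence $r_x=r^2-rz$. Using also $ry=\kappa$, we find that $\tilde w=r-w_1$ satisfies
\[
 \tilde w_x+2\,(u+w_{1,x})=r^2-rz+w_1^2-\la^{-2}=\tilde w^2-\mu^{-2}\;.
\]
This equation has only one solution in $\mu^{-1}+\J[[\la,\mu]]$, namely $B(\la)w_2$. Thus
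\begin{equation}\label{sup}
 w_1+B(\la)w_2=r\;.
\end{equation}
Since $r$ is symmetric in $\la,\mu$, so is $B(\la)B(\mu)u=u+r_x$. The automorphisms $B(\la)$ of
$\J[[\la]]$ therefore commute, and the coefficients of their logarithm are commuting
derivations. The formulae for $d_1,d_2,d_3$ follow from those for $g_1,g_2,g_3$.

Let $\Lambda$ act on $\J$ through the $d_n$. The symmetry of (\ref{sup}) gives
$\chi_mg_n=\chi_ng_m$. By the Koszul relations, $\chi_n\hf\mapsto g_n$ extends to a
$\Lambda$-linear map $V_+\to\J$, and then to a $\Lambda$-linear homomorphism $\M(V_+)\to\J$.
With $\hat g(\la)=(\chi(\la)-1)\hf$ and $\hat k=(\chi(\la)-1)\hat g(\mu)$, summation of
(\ref{KP}) yields
\[
 \sum_{m,n\geq1}\mu^m\la^n\,\KP_{mn}(\hf)
 =\big(\la^{-1}-\mu^{-1}+\hat g(\la)-\hat g(\mu)\big)\,\hat k
 +\delta_1\big(\hat g(\la)-\hat g(\mu)\big)+[\hat g(\la),\hat g(\mu)]\;.
\]
By (\ref{sup}), $\hat k$ is mapped to $r-z$. So the right hand side is mapped to
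$y\,(r-z)+y_x=0$. Now theorem~\ref{thm:ids} applies.
\qed

The homomorphism sends $\delta_1^{k+1}f$ to $\pa_x^ku$. Hence the KdV hierarchy in any Jordan
algebra is obtained from (\ref{hier}) in $\U$. This includes the exceptional Albert algebra,
which cannot be embedded in an associative algebra with the symmetrized product.

\section{Conclusions}\label{sec:concl}
The condition (\ref{wna}) is not needed for the passage from (\ref{hier}) to the KP
hierarchy, and the flows commute under the strictly weaker condition (\ref{crit}). The latter
is optimal in two senses. It is necessary for the given flows (theorem~\ref{thm:crit}), and
no other choice of higher derivations does better if the KP identities hold and the first
derivation is injective (theorem~\ref{thm:opt}). This settles the problem raised in
\cite{DMH06} for hierarchies of KP type. Theorem~\ref{thm:indep} shows that the answer cannot
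take the form of finitely many identities.
\vskip.2cm

We have not classified commuting hierarchies that violate the KP identities, nor those whose
second derivation is a different combination of $ff^2$ and $f^2f$. A structure theory of
finite-dimensional $\delta$-commutative algebras is also missing. By theorem~\ref{thm:sol},
each of them provides a quadratic system that is solvable in elementary functions, and it
would be interesting to know the simple ones.

\end{document}
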